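\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\neigh}{\mathcal{N}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Guts}{Guts}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[A cocycle proof of Agol's volume bound]
{A cocycle proof of Agol's volume bound for Haken 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In this paper, we give a short proof of Agol's inequality
\[
\Vol(M)\geq -2V_3\,\chi(\Guts(M\setminus\neigh(S)))
\]
for an incompressible surface $S$ in a hyperbolic 3-manifold $M$. Here
$V_3\approx 1.01494$ is the volume of the regular ideal tetrahedron. We
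write down one 3-cocycle on $M$. It is bounded by $2\pi$, because a tree
with four leaves has only two possible shapes, and its value on the
fundamental class is $-4\pi\chi(\Guts)$, by Stokes' formula. The
inequality then follows from the relation between volume and the Gromov
norm.

Agol's proof \cite{Ag} puts a fundamental cycle in normal form, cuts it
along $S$, moves the resulting cells into the guts, and straightens them
in a hyperbolic metric with geodesic boundary. For a cycle made of
tetrahedra this gives half of the stated bound. He gains the factor of
$2$ by extending the Gromov norm to polyhedral cycles and taking a limit
over large ideal polyhedra, such as those of \cite{STT}. Kuessner
\cite{Ku2} carried this method over to tight laminations using
multicomplexes, and he too needs polyhedra for the factor of $2$. Agol,
Storm and Thurston \cite{AST} improved $2V_3\approx 2.03$ to the sharp
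constant $V_{oct}\approx 3.66$, the volume of the regular ideal
octahedron. Their proof rests on minimal surfaces, Perelman's Ricci flow
with surgery, and a theorem of Miyamoto \cite{Mi}. The argument below
gives Agol's constant, not the sharp one. It never modifies a cycle, and
it needs no polyhedra, no metric on the 3-dimensional guts, and no
analysis.

Several of the ideas are borrowed. From \cite{Ag} we take the plan of
measuring the area of the boundary of the guts, with the frontier annuli
treated as cusps, and the observation that a triangle contributes to
this area only once. Bucher, Burger, Frigerio, Iozzi, Pagliantini and
Pozzetti \cite{BBFIPP}, following Gromov \cite{Gr}, control a sum of
cochains over a tree by looking at the branch point of a tuple.
Frigerio, Pozzetti and Sisto \cite{FPS}, extending work of Hull and Osin
\cite{HO}, obtain bounded classes as coboundaries of sums of cocycles
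projected to the cosets of a subgroup. In \cite{FFPS}, the area cocycle
of a fiber is used to estimate Gromov norms of mapping tori. What we
have not seen elsewhere is the weight $\frac12$ in formula
\eqref{weight}, which produces the factor of $2$ on a single
tetrahedron.

Section 2 contains the definitions and the main theorem, and section 3
has two examples. The proof occupies sections 4--6.

\section{Definitions and statement of the main theorem}

As in \cite{Ag}, 3-manifolds are orientable, and we fix an orientation.
Since there is nothing to prove when the volume is infinite, $M$ will be
a compact connected 3-manifold whose boundary is a possibly empty union
of incompressible tori. We call $M$ {\it hyperbolic} if its interior has
a complete hyperbolic metric of finite volume. An {\it incompressible}
surface $S\subset M$ is compact, properly embedded and two-sided, and
its components are $\pi_1$-injective and are not spheres or disks. It
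may be disconnected and may have boundary. Put
\[
\neigh(S)=S\times[-1,1],\qquad N=\overline{M\setminus\neigh(S)},\qquad
\partial_0N=S\times\{-1,1\},
\]
and orient $\partial_0N$ as part of the boundary of $\neigh(S)$.

An {\it essential annulus} is a $\pi_1$-injective map
$(S^1\times I,S^1\times\partial I)\to(N,\partial_0N)$ which is not
homotopic, as a map of pairs, into $\partial_0N$. When $M$ is
hyperbolic, $(N,\partial_0N)$ has a characteristic submanifold $\Sigma$
\cite{JS,Jo}, and by definition $\Guts(N)=\overline{N\setminus\Sigma}$.
We use two of the defining properties of $\Sigma$:
\begin{itemize}
\item The frontier of $\Sigma$ consists of incompressible tori and of
incompressible annuli with boundary in $\partial_0N$.
\item Every essential annulus is homotopic, as a map of pairs, into
$(\Sigma,\Sigma\cap\partial_0N)$.
\end{itemize}

\begin{theorem}[Agol]\label{main}
For every incompressible surface $S$ in a hyperbolic 3-manifold $M$, we
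have $\Vol(M)\geq -2V_3\,\chi(\Guts(N))$.
\end{theorem}

Call a compact subsurface $F\subset\interior\partial_0N$
{\it acylindrical} if its components are $\pi_1$-injective and have
negative Euler characteristic, and each boundary curve of each essential
annulus can be homotoped off $F$ in $\partial_0N$. To get such a
surface from the guts, take $\Guts(N)\cap\partial_0N$, discard its
annulus and torus components, and remove a collar of its boundary. The
two properties above show that the result $F$ is acylindrical. The rest
of $\partial\Guts(N)$ is made of annuli and tori, so
\begin{equation}\label{chi}
\chi(F)=\chi(\partial\Guts(N))=2\chi(\Guts(N)).
\end{equation}

We will deduce theorem \ref{main} from the following estimate for the
Gromov norm $\|M,\partial M\|$, in which $M$ need not be hyperbolic.

\begin{theorem}\label{norm}
If $S\subset M$ is incompressible and $F\subset\partial_0N$ is
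acylindrical, then $\|M,\partial M\|\geq-\chi(F)$.
\end{theorem}

\section{Examples}

\begin{example}
Let $M$ be closed and hyperbolic, and suppose that $N$ has no essential
annuli. Then we may take $F=\partial_0N$, and we get
$\Vol(M)\geq-2V_3\chi(S)$. This case is a good one to keep in mind. The
gaps of section \ref{proj} do not occur, and the cochain $\omega_e$
defined there is the area of a single triangle in $\HH^2$.
\end{example}

\begin{example}
Let $S$ be an incompressible Conway sphere in a hyperbolic link
exterior, and suppose that every essential annulus is homotopic into
$N\cap\partial M$. Then $F$ consists of two four-holed spheres, and
$\Vol(M)\geq 4V_3$. Here the gaps are the strips covering a collar of
$\partial S$.
\end{example}

\section{Gromov norms and the area cocycle}\label{gromov}

The norm $\|M,\partial M\|$ is the infimum of $\sum|a_i|$ over real
singular relative cycles $\sum a_i\sigma_i$ representing
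$[M,\partial M]$. The theorem of Gromov and Thurston states that
\begin{equation}\label{GT}
\Vol(M)=V_3\,\|M,\partial M\|
\end{equation}
when $M$ is hyperbolic \cite{Gr,Th}; see \cite{Ku1} for a detailed proof
in the cusped case. If a singular 3-cocycle $c$ vanishes on simplices in
$\partial M$, then it is immediate from the definition that
\begin{equation}\label{dual}
\langle c,[M,\partial M]\rangle\leq\sup|c|\cdot\|M,\partial M\|.
\end{equation}

Our cochains will be real functions of tuples of points in a universal
cover, with coboundary
$\delta b(x_0,\dots,x_n)=\sum(-1)^ib(x_0,\dots,\widehat{x_i},\dots,x_n)$.
Such a function need not be continuous. If it is invariant under the
deck group, it defines a singular cochain on the base, by evaluation on
the vertices of a lifted simplex.

For $x,y,z\in\overline{\HH}{}^2=\HH^2\cup\partial\HH^2$, let
$\area(x,y,z)$ be the signed area of the geodesic triangle they span.
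This function is alternating, it is bounded by $\pi$, and
$\delta\area=0$.

Let $F_0$ be a compact connected oriented surface with $\chi(F_0)<0$.
Give its interior a complete hyperbolic metric of finite area, so that
each boundary circle is the circle of endpoints of geodesics running out
a cusp. The interior of the universal cover $\widetilde F_0$ is then
$\HH^2$, and the boundary lines of $\widetilde F_0$ correspond
bijectively to the parabolic fixed points. Let
$r:\widetilde F_0\to\overline{\HH}{}^2$ be the identity on the interior,
and let it send each boundary line to its parabolic point. Then
$r^*\area$ is a cocycle on $F_0$ vanishing on $\partial F_0$, and
\begin{equation}\label{GB}
\langle r^*\area,[F_0,\partial F_0]\rangle=-2\pi\chi(F_0).
\end{equation}
To see this, take a geodesic triangulation of $\interior F_0$ with ideal
vertices at the cusps. Each triangle closes up to a polygon in $F_0$,
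with an extra side for each ideal vertex, and we subdivide the polygon
by diagonals. Since $r$ collapses the extra sides, the polygon
contributes the area of the triangle. Now apply Gauss--Bonnet.

\section{Projections to the guts}\label{proj}

Fix $M$, $S$ and $F$ as in theorem \ref{norm}, and a metric as above on
each component of $F$. Let $\tM$ be the universal cover of $M$, with
deck group $\Gamma$. The components of the preimage of $S$ are
{\it walls}, and the complementary regions are {\it chambers}. They are
the edges and vertices of a tree $T$. We add each wall to the chamber on
its positive side, so that the chambers partition $\tM$ in a
$\Gamma$-invariant way.

Let $e$ be a directed edge of $T$, with reverse $\bar e$ and stabilizer
$\Gamma_e$. Let $X_e$ be the union of the chambers on the side to which
$e$ points. We say that the points of $X_e$ are {\it in front} of $e$.
Let $W_e$ be the component of the preimage of $\partial_0N$ that lies
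just in front of the wall of $e$. It is the universal cover of a
component $W_e/\Gamma_e$ of $\partial_0N$. A directed edge
$e'\neq\bar e$ {\it follows} $e$ if it begins where $e$ ends. For the
edges $e'$ following $e$, the sets $X_{e'}$ are disjoint from one
another and from $W_e$.

Call the components of the preimage of $\interior F$ in $W_e$
{\it pieces}, and the components of the rest of $W_e$ {\it gaps}. The
pieces and gaps are the vertices of a bipartite tree $T_e$, whose edges
are the boundary lines of the pieces. Since $F$ is $\pi_1$-injective,
each piece $D$ is a copy of $\HH^2$, and the edges of $T_e$ at $D$
correspond to its parabolic points.

The next lemma is the only place where essential annuli enter.

\begin{lemma}\label{gap}
{\rm(a)} A nontrivial element of $\Gamma_e$ preserves at most one gap.

{\rm(b)} If $e'$ follows $e$ and $G=\Gamma_e\cap\Gamma_{e'}$ is
nontrivial, then $G$ preserves a gap of $W_e$.
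\end{lemma}

\begin{proof}
A nontrivial element that fixes an edge of $T_e$ at a piece $D$ acts on
$D$ as a parabolic, so it fixes no other edge at $D$. The path between
two distinct gaps passes through a piece, and (a) follows.

For (b), note that $W_e$ and $W_{\bar e'}$ are distinct surfaces in the
boundary of one component $\widetilde N$ of the preimage of $N$. This
component is simply connected, since $S$ is $\pi_1$-injective. Join the
two surfaces by an arc $\alpha$ in $\widetilde N$. Given $1\neq g\in G$,
join the ends of $\alpha$ to those of $g\alpha$ by paths in $W_e$ and
$W_{\bar e'}$, and fill in the resulting square. The square projects to
an annulus in $N$. It is essential, because $g$ has infinite order and
$\alpha$ joins different components of the preimage of $\partial_0N$. So
its boundary curve in $W_e/\Gamma_e$ can be homotoped off $F$. Lifting
the homotopy, we see that $g$ preserves a gap.

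It remains to show that two nontrivial elements $g,h\in G$ preserve the
same gap. If $g$, $h$ and $gh$ each fix a vertex of a tree, then $g$ and
$h$ fix a common vertex \cite[I.6.5]{Se}. We are done if this vertex of
$T_e$ is a gap, so suppose that it is a piece $D$. Every nontrivial
element of $\langle g,h\rangle$ fixes the path from $D$ to a gap, and so
is parabolic on $D$. But a group generated by two parabolics with
different fixed points contains hyperbolic elements. Hence $g$ and $h$
fix the same edge at $D$, and with it the gap at its other end.
\end{proof}

Let $Z_e$ be the set obtained from $W_e$ by collapsing each gap to a
point.

\begin{lemma}\label{projection}
There are functions $p_e:\tM\to Z_e$, with
$p_{\gamma e}(\gamma x)=\gamma p_e(x)$ for all $\gamma\in\Gamma$, such
that
\begin{enumerate}
\item on $W_e$, $p_e$ is the collapsing map;
\item $p_e$ is constant on $X_{e'}$ whenever $e'$ follows $e$;
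\item $p_e$ is constant on each component $B$ of $\partial\tM$ that
meets the wall of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to find a $\Gamma_e$-equivariant $p_e$ for one $e$ in each
$\Gamma$-orbit. Define it on $W_e$ by (1). If $e'$ follows $e$ and
$\Gamma_e\cap\Gamma_{e'}\neq1$, send $X_{e'}$ to the unique gap
preserved by this group.

Next let $B$ be as in (3). The curves of $\partial S$ on the torus
covered by $B$ are essential and disjoint, hence parallel. Their common
class gives an element $g_B\neq1$ that preserves every wall meeting $B$
and every line of $B\cap W_e$. Each of these lines lies in a gap, since
$F$ misses $\partial M$. By lemma \ref{gap}(a) they all lie in the same
gap, and we send $B$ there. This agrees with the earlier choices: if $B$
meets $X_{e'}$, then it meets the wall of $e'$, so
$g_B\in\Gamma_e\cap\Gamma_{e'}$.

So far $p_e$ is equivariant. The remaining sets $X_{e'}$ meet no such
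$B$, and $\Gamma_e$ permutes them freely. It also acts freely on the
points that are left over. Choose a value arbitrarily for one set or
point in each orbit, and extend equivariantly.
\end{proof}

For each piece $D$ of $W_e$, define
$r_D:Z_e\to D\cup\partial_\infty D=\overline{\HH}{}^2$ as follows. It is
the identity on $D$, and it sends each branch of $T_e$ at $D$ to the
parabolic point of the edge leading into that branch. For
$x,y,z\in\tM$, put
\[
\omega_e(x,y,z)=\sum_D\area\bigl(r_Dp_e(x),\,r_Dp_e(y),\,r_Dp_e(z)\bigr).
\]

\begin{lemma}\label{omega}
The function $\omega_e$ is an alternating cocycle with
$|\omega_e|\leq\pi$. It vanishes if two of its arguments have the same
image under $p_e$. If $R=W_e/\Gamma_e$, then
\[
\langle\omega_e,[R,\partial R]\rangle=-2\pi\chi(F\cap R).
\]
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be distinct pieces. The branch at $D$ containing $D'$
and the branch at $D'$ containing $D$ together cover $T_e$. So two of
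the points $p_e(x),p_e(y),p_e(z)$ lie in one of these branches, and
either the term for $D$ or the term for $D'$ is zero. Thus the sum has
at most one nonzero term, and the first two assertions follow from the
properties of $\area$.

For the last, triangulate $R$ with $F\cap R$ as a subcomplex. A triangle
outside $F$ lifts into a gap and contributes nothing. A triangle in $F$
lifts into the closure of a piece $D$. There $r_Dp_e$ is the map $r$ of
section \ref{gromov}, and $r_{D'}p_e$ is constant for $D'\neq D$. Now
apply \eqref{GB}.
\end{proof}

\section{Lower bound on volume}

We now prove theorem \ref{norm}, and then theorem \ref{main}.

\begin{proof}[Proof of theorem \ref{norm}]
There are four steps.\newline
Step 1: Attach a 3-cochain $c_e$ to each directed edge of $T$.\newline
Step 2: Show that $\sum_e|c_e|\leq2\pi$.\newline
Step 3: Check that $c=\sum_ec_e$ is a cocycle on $(M,\partial M)$.\newline
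Step 4: Evaluate $c$ on the fundamental class.

\medskip
Step 1: Cut off $\omega_e$ across the wall of $e$, by setting
\begin{equation}\label{weight}
b_e(x,y,z)=
\begin{cases}
\omega_e(x,y,z)&\text{if all three points are in front of $e$,}\\
\tfrac12\,\omega_e(x,y,z)&\text{if exactly two are,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $c_e=\delta b_e$, which is alternating. Take four points, exactly
$k$ of which are in front of $e$, and list those $k$ first. Using
$\delta\omega_e=0$, we find
\[
c_e(x_0,x_1,x_2,x_3)=
\begin{cases}
-\tfrac12\,\omega_e(x_0,x_1,x_2)&k=3,\\[2pt]
\tfrac12\,\omega_e(x_0,x_1,x_3)-\tfrac12\,\omega_e(x_0,x_1,x_2)&k=2,\\[2pt]
0&k=0,1,4.
\end{cases}
\]
So $|c_e|\leq\pi/2$ when $k=3$, and $|c_e|\leq\pi$ when $k=2$. Moreover,
$c_e$ vanishes if two of the points in front of $e$ have the same image
under $p_e$.

\medskip
Step 2: Fix $x_0,\dots,x_3\in\tM$. Add four leaves to $T$, joining the
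$i$th leaf by a new edge to the chamber containing $x_i$. Let $Y$ be the
subtree spanned by these leaves.

Suppose that $c_e(x_0,\dots,x_3)\neq0$. Then $k$ is $2$ or $3$, so $e$
is an edge of $Y$. By lemma \ref{projection}(2), no two of the $k$
points in front of $e$ lie in the same $X_{e'}$ with $e'$ following $e$.
So the paths to their leaves leave the terminal vertex of $e$ along $k$
different edges, and this vertex has valence $k+1$ in $Y$. There are two
possible shapes for $Y$ (figure \ref{trees}).
\begin{itemize}
\item $Y$ has one branch vertex, of valence $4$. Then $k=3$ and $e$
points to this vertex. There are at most four such edges, each
contributing at most $\pi/2$.
\item $Y$ has two branch vertices, of valence $3$. Then $k=2$, so $e$
lies on the segment between them and points to one of its ends. There
are two such directed edges, each contributing at most $\pi$.
\end{itemize}
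In both cases $\sum_e|c_e(x_0,\dots,x_3)|\leq2\pi$.

\begin{figure}[htb]
\begin{center}
\begin{picture}(290,85)
\put(45,50){\circle*{4}}
\put(15,20){\vector(1,1){27}}
\put(75,20){\vector(-1,1){27}}
\put(15,80){\vector(1,-1){27}}
\put(75,80){\vector(-1,-1){27}}
\put(45,5){\makebox(0,0){$4\cdot\frac{\pi}{2}$}}
\put(170,50){\circle*{4}}
\put(250,50){\circle*{4}}
\put(170,50){\line(-1,1){30}}
\put(170,50){\line(-1,-1){30}}
\put(250,50){\line(1,1){30}}
\put(250,50){\line(1,-1){30}}
\put(210,50){\vector(-1,0){36}}
\put(210,50){\vector(1,0){36}}
\put(210,5){\makebox(0,0){$2\cdot\pi$}}
\end{picture}
\caption{\label{trees}The directed edges that can contribute}
\end{center}
\end{figure}

\medskip
Step 3: The sum $c=\sum_ec_e$ is $\Gamma$-invariant, and $|c|\leq2\pi$.
Only finitely many walls separate a given five points, and each $c_e$ is
a coboundary, so $\delta c=0$. Suppose that $x_0,\dots,x_3$ lie on one
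component $B$ of $\partial\tM$. If the wall of $e$ misses $B$, then $k$
is $0$ or $4$. If it meets $B$, then $p_e$ is constant on $B$. Either
way $c_e(x_0,\dots,x_3)=0$. So $c$ defines a singular cocycle on $M$
that vanishes on simplices in $\partial M$.

\medskip
Step 4: Represent $[M,\partial M]$ by a triangulation in which $N$ and
$\neigh(S)$ are subcomplexes. A simplex in $N$ lifts into a single
chamber, so $c$ vanishes on it.

Let $U$ be a component of $\neigh(S)$, and let $[U]$ be the sum of its
oriented simplices. A component $\widetilde U$ of the preimage of $U$
meets just one wall, with directed edges $e$ and $\bar e$. So
$c=\delta b_e+\delta b_{\bar e}$ on $\widetilde U$, and both $b_e$ and
$b_{\bar e}$ descend to $U=\widetilde U/\Gamma_e$. The boundary of
$\widetilde U$ consists of $W_e$, $W_{\bar e}$ and
$\widetilde U\cap\partial\tM$. The cochain $b_e$ equals $\omega_e$ on
$W_e$ and vanishes on $W_{\bar e}$. It also vanishes on simplices in
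$\widetilde U\cap\partial\tM$, by lemma \ref{projection}(3). With
$R=W_e/\Gamma_e$, lemma \ref{omega} gives
\[
\langle\delta b_e,[U]\rangle=\langle b_e,\partial[U]\rangle
=\langle\omega_e,[R,\partial R]\rangle=-2\pi\chi(F\cap R).
\]
The same holds for $\bar e$. As $U$ varies, each component of
$\partial_0N$ occurs once. Summing, and using \eqref{dual}, we get
\[
-2\pi\chi(F)=\langle c,[M,\partial M]\rangle\leq2\pi\,\|M,\partial M\|.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply theorem \ref{norm} to the surface $F$ obtained from the guts in
section 2. By \eqref{GT} and \eqref{chi},
\[
\Vol(M)=V_3\,\|M,\partial M\|\geq-V_3\,\chi(F)=-2V_3\,\chi(\Guts(N)).
\qedhere
\]
\end{proof}

\section{Conclusion}

One can see where the factor of $2$ comes from by replacing the weight
$\frac12$ in \eqref{weight} with $t\in[0,1]$. Steps 3 and 4 do not
change, while the two bounds in step 2 become $4\pi(1-t)$ and $4\pi t$.
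For $t=0$ we are counting the four corner triangles of a truncated
tetrahedron, and we get the bound that the method of \cite{Ag} gives for
tetrahedra. For $t=1$ the same bound comes from trees of the other
shape. No tetrahedron has both shapes, so the average of the two
cocycles is bounded by half as much.

It would be interesting to know whether some other explicit
representative of the class of $c$ has a smaller bound. A bound of
$4\pi V_3/V_{oct}\approx1.11\pi$ would give the sharp constant of
\cite{AST} without Ricci flow. One may also ask whether the construction
extends to the tight laminations treated in \cite{Ku2}.

\begin{thebibliography}{99}

\bibitem{Ag}
I.~Agol, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds},
arXiv:math/9906182 (1999).

\bibitem{AST}
I.~Agol, P.~A. Storm, and W.~P. Thurston, \emph{Lower bounds on volumes
of hyperbolic Haken 3-manifolds}, with an appendix by N.~Dunfield,
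J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{BBFIPP}
M.~Bucher, M.~Burger, R.~Frigerio, A.~Iozzi, C.~Pagliantini, and
M.~B. Pozzetti, \emph{Isometric embeddings in bounded cohomology},
J. Topol. Anal. \textbf{6} (2014), 1--25.

\bibitem{FFPS}
F.~Franceschini, R.~Frigerio, M.~B. Pozzetti, and A.~Sisto, \emph{The
zero norm subspace of bounded cohomology of acylindrically hyperbolic
groups}, Comment. Math. Helv. \textbf{94} (2019), 89--139.

\bibitem{FPS}
R.~Frigerio, M.~B. Pozzetti, and A.~Sisto, \emph{Extending
higher-dimensional quasi-cocycles}, J. Topol. \textbf{8} (2015),
1123--1155.

\bibitem{Gr}
M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes
Sci. Publ. Math. \textbf{56} (1982), 5--99.

\bibitem{HO}
M.~Hull and D.~Osin, \emph{Induced quasicocycles on groups with
hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13}
(2013), 2635--2665.

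\bibitem{JS}
W.~Jaco and P.~B. Shalen, \emph{Seifert fibered spaces in 3-manifolds},
Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem{Jo}
K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with
boundaries}, Lecture Notes in Math., vol.~761, Springer, 1979.

\bibitem{Ku1}
T.~Kuessner, \emph{Proportionality principle for cusped manifolds},
Arch. Math. (Brno) \textbf{43} (2007), 485--490.

\bibitem{Ku2}
T.~Kuessner, \emph{Generalizations of Agol's inequality and nonexistence
of tight laminations}, Pacific J. Math. \textbf{251} (2011), 109--172.

\bibitem{Mi}
Y.~Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic
boundary}, Topology \textbf{33} (1994), 613--629.

\bibitem{Se}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{STT}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston, \emph{Rotation
distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc.
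\textbf{1} (1988), 647--681.

\bibitem{Th}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds},
lecture notes, Princeton University, 1979, Chapter 6.

\end{thebibliography}

\end{document}
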